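\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\title{Six visible points via Tur\'an's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\pagestyle{plain}
\begin{abstract}
Among any $242$ or more points in the plane, finitely many in all, some four
are collinear or some six see each other. The proof needs only Tur\'an's theorem.
\end{abstract}
\maketitle

\section{Introduction}

Consider a finite set $P\subset\mathbb R^2$. A pair of points $x,y\in P$ is
\emph{blocked} if some $z\in P$, its \emph{blocker}, lies strictly between
them on the segment $xy$. Otherwise the pair is \emph{visible}. The visible
pairs are the edges of the \emph{visibility graph} $G(P)$. We write $N(s,t)$
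for the smallest $n$ such that $s$ collinear points or $t$ pairwise visible
points occur in all finite sets $P$ with $|P|\ge n$.

The \emph{big-line--big-clique conjecture} of K\'ara, P\'or, and
Wood~\cite{KPW} says that such an $n$ always exists. They verified it for
$t\le4$, and the case $t=5$ is due to Abel et al.~\cite{Abel}, with a bound
quadratic in $s$ by Bar\'at et al.~\cite{Barat}. The finiteness of $N(4,6)$
was shown in 2026 by Bonnet~\cite{Bonnet}, whose bound was $10^{11055931}$.
Bhattacharya et al.~\cite{BDIMS} simplified his argument and reached
$2\cdot10^{13}$, and Cambie~\cite{Cambie} found a short proof of
$N(4,6)\le880$. Here we prove, more simply, that
\[
                         N(4,6)\le242.
\]

All three earlier proofs combine a stability version of Tur\'an's theorem
with a theorem of Hujter and Kisfaludi-Bak~\cite{HKB}, which bounds $|P|$ when
no four points are collinear and $G(P)$ is $5$-colorable. That theorem rests
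in turn on the existence of empty convex hexagons, and the constant $880$
depends on the computer-assisted result of Heule and Scheucher~\cite{HS} that
$30$ points in general position contain one. We use none of these results.
Our only external tool is Tur\'an's theorem~\cite{Turan} in its plain form:
\begin{quote}
A $K_6$-free graph on $k$ vertices has at most $2k^2/5$ edges.
\end{quote}

The framework comes from the earlier papers. Bonnet played Tur\'an's bound
against a count that charges each blocked pair to the pairs on its line.
Charging it to a pair within one half of a convex region appears
in~\cite{BDIMS} and in~\cite{Cambie}. The closest argument to ours is
Cambie's, which cuts $P$ into four equal quadrants. For these the quadratic
terms of the count cancel exactly, and the tools above are needed to break
the tie. The new step is to add a thin strip on either side of the quadrants.
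This creates a quadratic surplus, so Tur\'an's bound is enough.

A closing remark shows that the same proof finds any fixed $6$-chromatic graph
in $G(P)$, which answers a question from~\cite{BDIMS}. It does not settle
whether $N(4,7)$ or $N(5,6)$ is finite.

\section{Proof}

For $U\subseteq P$, let $b(U)$ count the blocked pairs in $U$, where blockers
may be anywhere in $P$. If $G(P)$ is $K_6$-free, then Tur\'an's theorem gives
\begin{equation}\label{turan}
 b(U)\ge\beta(|U|),\qquad\text{where}\quad
 \beta(k)=\binom k2-\frac{2k^2}{5}=\frac{k^2}{10}-\frac k2.
\end{equation}

Draw some vertical lines and one nonvertical line, all avoiding $P$. They cut
the plane into two rows of convex regions, as in Figure~\ref{fig:grid}. The
points of $P$ in one region form a \emph{cell}, which may be empty. Two cells
are \emph{adjacent}, written $X\sim Y$, if their regions share a side. Two such
regions, together with that side, form a convex set, and each cell is adjacent
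to at most three others. Sums over $X\sim Y$ run over unordered pairs.

\begin{lemma}\label{count}
If $P$ has neither four collinear points nor six pairwise visible points, then
\[
        \sum_{X\sim Y}|X||Y|\le\sum_X|X|^2+5|P|.
\]
\end{lemma}
\begin{proof}
Call a pair of points \emph{internal} if both lie in the same cell. Let $x,y$
be a blocked pair with blocker $z$. If $x$ and $y$ lie in one cell, then so
does $z$ by convexity, and the line $xy$ carries three internal pairs. If they
lie in adjacent cells, then $z$ is in one of these two cells, and the line
carries one internal pair. A line has at most three points of $P$, so
different blocked pairs span different lines. Hence, if $b(X,Y)$ counts the
blocked pairs with one point in $X$ and one in $Y$,
\[
        \sum_X\binom{|X|}2\ge3\sum_X b(X)+\sum_{X\sim Y}b(X,Y)
        =\sum_{X\sim Y}b(X\cup Y)+\sum_X(3-d_X)\,b(X),
\]
where $d_X$ is the number of cells adjacent to $X$. As $d_X\le3$, we may
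apply~\eqref{turan} to every term of the last expression. Since
$\beta(j+k)=\beta(j)+\beta(k)+jk/5$, this gives
\[
        \sum_X\binom{|X|}2\ge\frac15\sum_{X\sim Y}|X||Y|+3\sum_X\beta(|X|).
\]
The lemma follows because $\binom k2-3\beta(k)=k^2/5+k$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1cm,y=1cm,font=\small,
  cell/.style={circle,draw,fill=white,minimum size=11mm,inner sep=0pt}]
  \fill[black!8] (2,-1.8) rectangle (8,1.8);
  \foreach \x in {2,5,8} \draw (\x,-1.8)--(\x,1.8);
  \draw (0,-.25)--(10,.25) node[right] {$\ell$};
  \node at (1,2.1) {$S_1$};
  \node at (3.5,2.1) {$S_2$};
  \node at (6.5,2.1) {$S_3$};
  \node at (9,2.1) {$S_4$};
  \node[cell] (a1) at (1,1) {$p$};
  \node[cell] (a2) at (3.5,1) {$m$};
  \node[cell] (a3) at (6.5,1) {$m$};
  \node[cell] (a4) at (9,1) {$q$};
  \node[cell] (b1) at (1,-1) {$r-p$};
  \node[cell] (b2) at (3.5,-1) {$m$};
  \node[cell] (b3) at (6.5,-1) {$m$};
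  \node[cell] (b4) at (9,-1) {$r-q$};
  \draw[line width=1.4pt] (a1)--(a2) (a2)--(a3) (a3)--(a4)
     (b1)--(b2) (b2)--(b3) (b3)--(b4) (a2)--(b2) (a3)--(b3);
  \draw[line width=1.4pt,dotted] (a1)--(b1) (a4)--(b4);
\end{tikzpicture}
\caption{The eight cells of the final argument, labeled by their sizes and
joined when adjacent. The values of $p$ and $q$ do not matter, and the two
dotted adjacencies are not needed.}
\label{fig:grid}
\end{figure}

The nonvertical line will be a ham-sandwich cut. The next lemma is known
(see~\cite{Megiddo} and~\cite[Lemma~3]{Cambie}), and we include the standard
rotation argument for completeness.

\begin{lemma}\label{cut}
Let $A$ and $B$ be sets of $2m\ge2$ points each, separated by a vertical line,
with no four points of $A\cup B$ collinear. Then some nonvertical line has $m$
points of $A$ and $m$ points of $B$ strictly on each side.
\end{lemma}
\begin{proof}
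For all but finitely many unit vectors $u$, the points of $A\cup B$ have
distinct inner products with $u$. For such $u$, let $T$ consist of the $2m$
points with the smallest inner products. Turn $u$ through a half-turn, from
one horizontal direction to the other, so that $T$ starts as $A$ and ends as
$B$. The set $T$ changes only when $u$ passes an exceptional direction, and
then only the points tied for the $2m$-th smallest inner product can enter or
leave. These are collinear, so there are at most three of them. Equally many
enter and leave, so at most one enters and at most one leaves.

Thus $|T\cap A|$ goes from $2m$ to $0$ in steps of size at most one, and at
some stage $|T\cap A|=|T\cap B|=m$. Take a line perpendicular to $u$ that
separates $T$ from the other $2m$ points. It splits both $A$ and $B$, so it is
not vertical.
\end{proof}

\begin{proof}[Proof that $N(4,6)\le242$]
Put $m=50$ and $r=21$, so that $4m+2r=242$, and let $P$ be a counterexample
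with at least this many points. Choose coordinates in which no two points of
$P$ lie on a vertical line. The rightmost point blocks no pair, so we may
delete it repeatedly until $|P|=4m+2r$.

Use three vertical lines to split $P$ into sets $S_1,S_2,S_3,S_4$ of sizes
$r,2m,2m,r$, from left to right. By Lemma~\ref{cut}, a nonvertical line $\ell$
bisects both $S_2$ and $S_3$, and after a small shift it avoids all of $P$. We
obtain the eight cells of Figure~\ref{fig:grid}.

The four middle cells have size $m$ and form a cycle of four adjacencies. Each
outer cell is adjacent to a middle cell, and the two cells of $S_1$, like
those of $S_4$, have $r$ points in total. Therefore
\[
   \sum_{X\sim Y}|X||Y|\ge4m^2+2rm
   \qquad\text{and}\qquad
   \sum_X|X|^2\le4m^2+2r^2.
\]
Lemma~\ref{count} now yields
\begin{equation}\label{final}
                    2r(m-r)\le5|P|,
\end{equation}
that is, $1218\le1210$, which is false.
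\end{proof}

\begin{remark}
Fix a graph $F$ with $\chi(F)\le6$. Then $G(P)$ contains a copy of $F$
whenever $P$ is large enough and has no four collinear points. This is proved
in~\cite{BDIMS} when $\chi(F)\le5$ or $F$ has a color-critical edge, and the
general case is posed there as a question.

Indeed, by the Erd\H os--Stone theorem~\cite{ES}, an $F$-free graph on $k$
vertices has at most $(2/5+o(1))k^2$ edges. Suppose that $G(P)$ is $F$-free
and that $|P|\ge10r$, and repeat the proof above with $m=2r$. After the
deletions $|P|=10r$, and~\eqref{turan} holds for all $U\subseteq P$ up to an
error $o(r^2)$. Only~\eqref{turan} used the absence of $K_6$, and it was
applied a bounded number of times. So~\eqref{final} becomes
$2r^2\le50r+o(r^2)$, which fails for large $r$.
\end{remark}

\section*{Acknowledgments and use of AI}

This note builds on the quadrant argument of Cambie~\cite{Cambie} and the
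counting idea of Bonnet~\cite{Bonnet}. The proof was found and written by an
AI model. No step relies on a computer calculation.

\end{document}
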